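# Bordism of spectral triples and connective K-homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact manifold or polyhedron. We prove that $n$-dimensional spectral triples over $C^\infty(X)$ or $\mathrm{Lip}(X)$, modulo $(n+1)$-dimensional Hilsum bordisms, form the connective K-homology group $ku_n(X)$. More generally, we determine the least spectral dimension in which a K-homology class can be represented, and the least in which a given spectral triple bounds. As an application we classify the Schatten-smooth classes in $\mathrm{Ext}(X)$, including the torsion classes.

## 1. Introduction

Deeley, Goffeng and Mesland [DGM1] proposed to treat unbounded KK-cycles as closed manifolds, with Hilsum's bordisms [H] as the equivalence relation. Classical bordism, however, compares $n$-manifolds through $(n+1)$-manifolds. A spectral triple also has a dimension, the exponent in its Weyl law. We compute the bordism groups in which this dimension is respected.

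### Previous results

Without a bound on dimension, the theory is now well understood. The bounded transform $\Omega_*(\mathcal A,B)\to KK_*(A,B)$ was shown in [DGM1] to be split surjective for Lipschitz functions on a compact manifold. Kaad [K] and van den Dungen–Mesland [DM] recovered $KK$ from homotopies of unbounded cycles. The monograph [DGM2] proves that the bounded transform is an isomorphism for countably generated algebras, Lipschitz manifolds and many étale groupoids. These theorems do not control the dimension of the cycles or of the bordisms.

Less is known with a bound on dimension. Baum–Douglas cycles give finitely summable representatives on finite complexes, and [DGL] extends this to crossed products by nilpotent groups. The question of the optimal Schatten class goes back to Douglas and Voiculescu [DV], who treated spheres. Gong [G] classified the Schatten-smooth classes in $\mathrm{Ext}(X)$ for finite complexes *modulo torsion*. I know of no earlier computation of bordism groups of spectral triples in a fixed dimension.

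### New results

A *polyhedron* is a compact set $X\subset\mathbb R^N$ with a finite bi-Lipschitz triangulation. Compact smooth manifolds, with or without boundary, are examples. Write $X^n$ for the $n$-skeleton. Let $\mathcal A\subset\mathrm{Lip}(X)$ be any unital $*$-subalgebra containing the coordinates $x_1,\dots,x_N$.

A *cycle* $(H,D)$ is a unital spectral triple over $\mathcal A$, of parity $j\in\mathbb Z/2$, whose representation extends to $C(X)$. The representation need not be faithful. Let $\mathcal N_D(\mu)$ count the eigenvalues of $|D|$ in $[0,\mu]$. The cycle has *dimension* $\le d$ if $\mathcal N_D(\mu)=O(\mu^p)$ for all $p>d$. The dimension of a bordism is defined similarly in §2.

**Theorem A.** *Let $d\ge0$ and $d'\ge d+1$ be real, and put $n=\lfloor d\rfloor$, $m=\lfloor d'\rfloor$. Bordism of dimension $\le d'$ is an equivalence relation on cycles of parity $j$ and dimension $\le d$. The classes form a group*
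$$\Omega_j^{d,d'}(\mathcal A)\cong\operatorname{im}\big(K_j(X^n)\to K_j(X^m)\big).$$
*The bounded transform corresponds to the map induced by $X^m\subset X$. Every class contains a cycle with $\mathcal N_D(\mu)=O(\mu^n)$.*

**Corollary B.** *For every integer $n\ge0$,*
$$\Omega^{n,n+1}_{n}(\mathcal A)\cong ku_n(X).$$
*The Dirac operator of a closed spin$^c$ $n$-manifold $M$ with a Lipschitz map $f:M\to X$ corresponds to $f_*[M]$. Regarding an $n$-dimensional cycle as $(n+2)$-dimensional is multiplication by the Bott element.*

So the unbounded model, with its geometric relation, yields a $\mathbb Z$-graded homology theory finer than Kasparov's.

Let $\mathcal S_p$ denote the Schatten class. A Fredholm module $(H,F)$ with $F=F^*$ is *$p$-summable* if $F^2-1$ and all $[F,a]$, $a\in\mathcal A$, lie in $\mathcal S_p$. A class in $\mathrm{Ext}(X)=K_1(X)$ is *$\mathcal S_q$-smooth* if it contains an extension in which the $x_i$ have self-adjoint lifts commuting modulo $\mathcal S_q$.

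**Theorem C.** *Let $\alpha\in K_j(X)$, and let $\nu\geq 0$ be the least integer such that $\alpha$ comes from $K_j(X^\nu)$. Let $p,q\ge1$.*

1. *The least dimension of a cycle representing $\alpha$ is $\nu$.*
2. *The class $\alpha$ contains a $p$-summable Fredholm module if $p>\nu$, and none if $p<\nu$.*
3. *If $j=1$, then $\alpha$ is $\mathcal S_q$-smooth if $2q>\nu$, and is not if $2q<\nu$. For an integer $q$, it is $\mathcal S_q$-smooth exactly when it comes from $X^{2q-1}$.*

Part 3 removes the words "modulo torsion" from Gong's classification. We do not treat the endpoints $p=\nu$ and $2q=\nu$.

### Method

We refine Yu's localization algebra [Y] by allowing only about $r^{-d}$ degrees of freedom at length scale $r$. This gives groups $L^d_*(X)$. They equal K-homology when $\dim X\le d$ (§4). Cells of dimension greater than $d$ can be removed by radial projection from a generic point, an idea taken from Federer and Fleming [FF] (§5). Finally, the index in these groups is a complete bordism invariant (§6).

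## 2. Bordisms

An *$X$-module* is a separable Hilbert space with a unital representation of $C(X)$, extended to bounded Borel functions. A Borel map $f:X\to Y$ turns an $X$-module $H$ into a $Y$-module $f_*H$. The negative of a cycle is $(H^{\rm op},D)$, with the grading reversed, if $j=0$, and $(H,-D)$ if $j=1$. The letter $C$ denotes varying constants.

The cylinder on $(H,D)$ is the self-adjoint operator $\Psi(D)=\gamma\partial_s+D^\sharp$ on $L^2(\mathbb R,H^\sharp)$. If $j=0$ and $\Gamma$ is the grading, then $H^\sharp=H$, $\gamma=i\Gamma$ and $D^\sharp=i\Gamma D$. If $j=1$, then
$$H^\sharp=H\oplus H,\qquad \gamma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad D^\sharp=\begin{pmatrix}0&D\\D&0\end{pmatrix}.$$
In both cases $\gamma$ is a skew-adjoint unitary anticommuting with $D^\sharp$.

We use the bordisms of [DGM1, Definitions 2.3 and 2.7], with scalar coefficients. A bordism with boundary $(H,D)$ lives on a module $L^2([0,1],H^\sharp)\oplus H_0$, on which $\phi\in C[0,1]$ acts as $\phi\oplus\phi(1)$. It is a closed symmetric operator $Q$ of parity $j+1$. The algebra $\mathcal A$ preserves $\operatorname{Dom}Q$ and has bounded commutators with $Q$, and:

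- For $\phi\in C_c^\infty(0,1]$, we have $\phi\operatorname{Dom}Q^*\subset\operatorname{Dom}Q$, and $\phi(1+Q^*Q)^{-1/2}$ is compact.
- For $\phi\in C_c^\infty(0,1)$, we have $\phi\operatorname{Dom}Q=\phi\operatorname{Dom}\Psi(D)$, and $Q=\Psi(D)$ on this space.
- If $\phi_1,\phi_2$ are smooth and $\phi_1\phi_2=0$, then $\phi_1Q\phi_2=0$.

The bordism has *dimension* $\le d'$ if the compact operators in the first condition lie in $\mathcal S_p$ for all $p>d'$. Two cycles are bordant if their difference is a boundary.

The conditions give $[Q,\phi]=\gamma\phi'$ for smooth $\phi$ constant near $0$ and $1$. Two bordisms with opposite boundaries glue to a cycle, and attaching a half-infinite cylinder to a bordism gives a self-adjoint operator [DGM1, Theorem 2.20 and its proof]. In both cases the domain is patched with a partition of unity on the collar.

We will use the following locality principle. If self-adjoint operators $Q_1,Q_2$ agree where a cutoff $\phi$ is supported, and have bounded commutators with it, then
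$$\|\phi f(e^{-t}Q_1)-f(e^{-t}Q_2)\phi\|\to0\qquad(t\to\infty,\ f\in C_0(\mathbb R)).\tag{2.1}$$
For $f(u)=(u\pm i)^{-1}$ this follows from the resolvent identity, and these functions generate $C_0(\mathbb R)$.

## 3. Localization algebras of dimension $d$

An operator $T$ between $X$-modules has *propagation* $\le r$ if $1_AT1_{A'}=0$ for Borel sets $A,A'$ at distance greater than $r$. In that case
$$\|[f,T]\|\le Cr\operatorname{Lip}(f)\|T\|.\tag{3.1}$$
To see this, approximate $f$ by a function constant on cubes of side $r$. With respect to these cubes, $T$ has boundedly many nonzero blocks in each row and column.

A *family* is a bounded, uniformly norm-continuous operator function $(T_t)_{t\ge0}$. It is *controlled* if $T_t$ has propagation $\le Ce^{-t}$. It is *$d$-small* if its Hilbert–Schmidt norms satisfy
$$\|T_t\|_2^2\le C_pe^{pt}\qquad\text{for all }p>d.$$
Let $M(H)$ be the closure of the controlled families in the supremum norm. Let $J^d(H)$ be the closure of the controlled $d$-small families. It is an ideal in $M(H)$.

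Call a family *smooth* if it and all its $t$-derivatives are controlled and $d$-small. Mollifying in $t$ shows that smooth families are dense in $J^d(H)$.

A dot, as in $\dot J^d$, denotes the image modulo families tending to zero. The kernel of $J^d\to\dot J^d$ is the contractible algebra $C_0([0,\infty),\mathcal K)$. So these two algebras have the same K-theory.

Fix a Schwartz function $\kappa\ge0$ on $\mathbb R^N$ with integral $1$ and compactly supported Fourier transform. Put
$$\mathrm{Av}_\lambda T=\int\kappa(\xi)\,e^{i\lambda\xi\cdot x}\,T\,e^{-i\lambda\xi\cdot x}\,d\xi .$$
This operator has propagation $\le C/\lambda$ and is norm-Lipschitz in $\log\lambda$. For $1\le p\le\infty$,
$$\|\mathrm{Av}_\lambda T\|_p\le\|T\|_p,\qquad\|\mathrm{Av}_\lambda T-T\|_p\le C\lambda\max_i\|[x_i,T]\|_p.\tag{3.2}$$
Let $n(\varepsilon,T)$ be the number of singular values of $T$ exceeding $\varepsilon$.

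**Lemma 3.1.** *(a) A family with $\|[x_i,T_t]\|\le Ce^{-t}$ for all $i$ lies in $M(H)$.*

*(b) If $T\in M(H)$ and $n(\varepsilon,T_t)\le C_{\varepsilon,p}e^{pt}$ for all $\varepsilon>0$ and $p>d$, then $T\in J^d(H)$.*

*Proof.* In (a), the controlled families $\mathrm{Av}_{\eta e^t}T_t$ converge to $T$ as $\eta\to0$, by (3.2). By (3.1) and density, this convergence holds for every $T\in M(H)$.

For (b), take a continuous $g$ with values in $[0,1]$, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. Then $Tg(|T|)\in M(H)$ is $d$-small and within $2\varepsilon$ of $T$. Its averages are controlled and $d$-small. ∎

Define
$$L^d_j(X)=\varinjlim_H K_j(J^d(H)),$$
the limit over isometric embeddings of $X$-modules. Any two controlled families of isometries $V_0,V_1:H\to H'$ induce the same map on K-theory, because $V_1V_0^*$ is a multiplier. So the limit is well defined, and conjugation by a controlled isometry induces the identity on it.

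Lipschitz maps act on these groups by pushing modules forward. There are maps $L^d\to L^{d'}$ for $d\le d'$. Tensor products of families give products $L^d(X)\otimes L^{d'}(Y)\to L^{d+d'}(X\times Y)$.

**The index.** Suppose $F\in M(H)$ is self-adjoint, is odd if $j=0$, and satisfies $F^2-1\in J^d(H)$. The K-theory boundary map gives a class $\partial F\in L^d_j(X)$.

For a cycle of dimension $\le d$, take $F_t=\chi(e^{-t}D)$ with $\chi(u)=u(1+u^2)^{-1/2}$. Since $\chi'$ has integrable Fourier transform, $\|[x_i,F_t]\|\le Ce^{-t}$. By Lemma 3.1 we may define
$$\operatorname{ind}D=\partial F\in L^d_j(X).$$
The index is additive and changes sign when the cycle does. In the spectral picture of K-theory [HG, Lecture 1], it is the class of the homomorphism $C_0(\mathbb R)\to J^d(H)$, $f\mapsto f(e^{-t}D)$.

**Comparison with K-homology.** Yu's algebra $C_L^*(H)$ is the closure of the families of compact operators whose propagation tends to zero. We use the theorem of Yu [Y, Theorem 3.2] and Qiao–Roe [QR, Theorem 3.4]:
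$$K_j(X)\cong\varinjlim_H K_j(C_L^*(H)).$$
If $(F_t)$ is a family of Fredholm modules with propagation tending to zero, or a uniform limit of such families, this isomorphism sends $[F_0]$ to $\partial F$. The inclusion $J^d\subset C_L^*$ therefore gives a natural map
$$c:L_j^d(X)\to K_j(X),\qquad c(\operatorname{ind}D)=[\chi(D)].$$

## 4. Spaces of dimension at most $d$

**Proposition 4.1.** *If $\dim X\le d$, then $c$ is an isomorphism.*

*Proof.* First let $X\subset\mathbb R^k$ be a $k$-simplex, with $k\le d$. Let $I(H)$ be the kernel of the surjection $J^d(H)\to\mathcal K(H)$ given by evaluation at $0$. On K-theory, evaluation is $c$ followed by the isomorphism $K_*(X)\to K_*(\mathrm{pt})$. So it suffices to show that $\varinjlim K_*(I(H))=0$. We may take $H$ infinite-dimensional.

*Step 1: an algebra with zero K-theory.* Let $\mathfrak F$ be the supremum-norm closure of the bounded functions $f:\mathbb R^k\times\mathbb R\to\mathcal K(H)$ such that:

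1. $f(y,t)=0$ if $t\le0$ or $\operatorname{dist}(y,X)\ge Ce^{-t}$;
2. $f$ is $C$-Lipschitz in $t$ and $Ce^t$-Lipschitz in $y$;
3. $e^{kt}\int\|f(y,t)\|_2^2\,dy\le C_pe^{pt}$ for all $p>d$.

Let $\pi:\mathbb R^k\to X$ be the nearest-point projection. For $s\ge0$ put
$$\omega_s(y)=\pi y+e^s(y-\pi y),\qquad(\sigma_sf)(y,t)=f(\omega_s(y),t-s).$$
The map $\omega_s$ is $e^s$-Lipschitz, has a $1$-Lipschitz inverse, and multiplies the distance to $X$ by $e^s$. Hence $\sigma_sf$ satisfies 1 and 2 with the same constants as $f$. These two conditions also make $s\mapsto\sigma_sf$ norm-continuous. The bound in 3 improves by the factor $e^{-(p-k)s}$.

Since $p>d\ge k$, these factors are summable over integers $s\ge0$. So $\Sigma=\bigoplus_{s=0}^\infty\sigma_s$ is an endomorphism of $\mathfrak F$, after identifying the Hilbert spaces $H^\infty$ and $H$. It is unitarily equivalent to $\mathrm{id}\oplus\Sigma\sigma_1$, which is homotopic to $\mathrm{id}\oplus\Sigma$. Thus $K_*(\mathfrak F)=0$.

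The group $\mathbb R^k$ acts continuously on $\mathfrak F$ by $f(y,t)\mapsto f(y-e^{-t}\xi,t)$. Connes' Thom isomorphism [C], $K_*(\mathfrak F\rtimes\mathbb R^k)\cong K_{*+k}(\mathfrak F)$, shows that the crossed product also has zero K-theory.

*Step 2: factoring through the crossed product.* Make $\tilde H=L^2(\mathbb R^k,H)$ an $X$-module through $\pi$. For $a\in C_c(\mathbb R^k,\mathfrak F)$ put
$$(\Pi(a)_tg)(y)=\int a_\xi(y,t)\,g(y-e^{-t}\xi)\,d\xi .$$
This is a sum over $t$ of regular representations, and it is faithful on $\mathfrak F$. As $\mathbb R^k$ is amenable, it is faithful on $\mathfrak F\rtimes\mathbb R^k$. We have
$$\|\Pi(a)_t\|_2^2=e^{kt}\iint\|a_\xi(y,t)\|_2^2\,d\xi\,dy.$$
If $a_\xi=b(\xi)f$ with $b\in C_c^\infty$ and $f$ satisfying 1–3, then $\Pi(a)$ is controlled and $d$-small, and vanishes at $t=0$. So $\Pi$ takes values in $I(\tilde H)$.

Choose a real $\phi\in C_c^\infty(\mathbb R^k)$ with $\int\phi^2=1$. The formula $(W_tv)(y)=e^{kt/2}\phi(e^t(y-x))v$ defines a controlled isometry $H\to\tilde H$. Smooth families $T$ vanishing near $t=0$ are dense in $I(H)$. For such $T$ we have $WTW^*=\Pi(a)$, where
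$$a_\xi(y,t)=\phi(e^t(y-x))\,T_t\,\phi(e^t(y-x)-\xi).$$
This is continuous in $\xi$, and compactly supported in $\xi$ because $T$ is controlled. Conditions 1 and 2 are clear. Condition 3 follows from
$$e^{kt}\int\|\phi(e^t(y-x))T_t\|_2^2\,dy=\|T_t\|_2^2.$$
So $\operatorname{Ad}W:I(H)\to I(\tilde H)$ factors through an algebra with zero K-theory. It also induces the identity on $\varinjlim K_*(I(H))$. This proves the proposition for a simplex.

*Step 3: Mayer–Vietoris.* For a subcomplex $Y\subset X$, let $J_Y\subset J^d(H)$ be the closure of the controlled $d$-small families supported within $O(e^{-t})$ of $Y$. It is an ideal. Put $J_\emptyset=C_0([0,\infty),\mathcal K)$.

Let $q:X\to Y$ be a Borel nearest-point map. Then $J_Y\subset J^d(q_*H)$. The identity operator $H\to q_*H$ is a multiplier between the ideals $J_Y$ of these two modules, since $q$ moves the relevant points by $O(e^{-t})$. Hence $\varinjlim K_*(J_Y)=L^d_*(Y)$.

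If $X=Y_1\cup Y_2$, then $J_{Y_1}+J_{Y_2}=J^d(H)$. Also $J_{Y_1}\cap J_{Y_2}=J_{Y_1\cap Y_2}$, because a point within $r$ of both subcomplexes is within $Cr$ of their intersection when $r$ is small. This gives a Mayer–Vietoris sequence. It maps to the sequence for $C_L^*$, which is built in the same way with $o(1)$ in place of $O(e^{-t})$. Induction on the number of simplices and the five lemma finish the proof. ∎

In particular, let $e_0,e_1$ be constant rank-one projections located at the endpoints of $[0,1]$. Then
$$[e_0]=[e_1]\in L_0^1([0,1]).\tag{4.1}$$
Taking products shows that Lipschitz-homotopic maps induce the same map $L^d\to L^{d+1}$.

## 5. A deformation theorem

**Proposition 5.1.** *Suppose $\dim X=k>d$. Let $\iota:Y=X^{k-1}\to X$ be the inclusion.*

*(a) The map $\iota_*:L^d_j(Y)\to L^d_j(X)$ is injective.*

*(b) For each $\zeta\in L^d_j(X)$ there is $\zeta'\in L^d_j(Y)$ with $\iota_*\zeta'=\zeta$ in $L_j^{d+1}(X)$.*

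We project radially from a point in each top simplex. At distance $\delta$ from that point, the projection stretches lengths by $1/\delta$. We compensate by evaluating families there at the later time $t+\log(1/\delta)$. For generic centres this does not increase the dimension.

*Proof.* We may assume that $X$ is linearly embedded. Let $\mathfrak B_0\subset J^d(H)$ be a $*$-algebra of smooth families, of countable linear dimension and closed under $T\mapsto T'=\partial_tT$. Let $\mathfrak B$ be its closure. By continuity of K-theory, every class in $K_*(J^d(H))$, and every equality between classes, comes from some such $\mathfrak B$.

*Step 1: generic centres.* Let $Z$ consist of one interior point of each $k$-simplex. Put
$$\delta(x)=\min\Big(1,\frac{\operatorname{dist}(x,Z)}{\operatorname{dist}(Y,Z)}\Big),\qquad h=-\log\delta .$$
We claim that for almost every $Z$, we have $1_Z=0$ on $H$ and
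$$\int_s^\infty\|1_{\{h>u\}}T'_{t+u}\|_2\,du\le C_{T,p}\,e^{(pt-(k-p)s)/2}\tag{5.1}$$
for all $T\in\mathfrak B_0$, $d<p<k$ and $s,t\ge0$.

The first assertion holds because a separable module has only countably many atoms. For the second it suffices to treat one $T$ and one $p$, by countability. Fix $d<p'<p$. For integers $l\ge0$, the measure
$$\mu_l(A)=\int_l^{l+2}\|1_AT'_v\|_2^2\,dv$$
has mass $\le Ce^{p'l}$. By Fubini, the integral of $\mu_l(\mathrm{Ball}(z,r))$ over $z$ in a $k$-simplex is at most $Cr^ke^{p'l}$. Hence
$$\sum_{l\ge0}\ \sum_{i=0}^l e^{ki-pl}\,\mu_l\big(\mathrm{Ball}(z,e^{-i}\operatorname{diam}X)\big)$$
is integrable in $z$, and so is finite almost everywhere. For almost every $Z$ we get $\mu_l\{h>i\}\le Ce^{pl-ki}$ whenever $0\le i\le l$.

Take $l=\lfloor t\rfloor+i$. By Cauchy–Schwarz, the part of the integral in (5.1) over $[i,i+1]$ is at most $Ce^{(pt-(k-p)i)/2}$. Summing over $i\ge\lfloor s\rfloor$ proves the claim.

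*Step 2: a local change of time.* For $0\le s\le\infty$ and $T\in\mathfrak B_0$, define
$$\Phi_s(T)_t=T_t+\int_0^s1_{\{h>u\}}T'_{t+u}\,du .$$
This operator has propagation $O(e^{-t})$ and is norm-Lipschitz in $s<\infty$. By (5.1), it satisfies the $d$-smallness bound uniformly in $s$, and
$$\|\Phi_s(T)_t-\Phi_\infty(T)_t\|_2^2\le Ce^{pt-(k-p)s}.\tag{5.2}$$

We show that $\Phi_s$ is asymptotically a $*$-homomorphism. Fix $0<\eta\le1$. Let $h_s=\min(h,s)$, and let $P_i$ be the indicator of $\{i\eta\le h_s<(i+1)\eta\}$. When $P_i\ne0$, the fundamental theorem of calculus gives
$$P_i\Phi_s(T)_t=P_i\Big(T_{t+i\eta}+\int_{i\eta}^{\min(s,(i+1)\eta)}1_{\{h>u\}}T'_{t+u}\,du\Big).\tag{5.3}$$
This has propagation $\le Ce^{-t-i\eta}$ and is within $C\eta$ of $P_iT_{t+i\eta}$.

The functions $e^{-h_s}=\max(\delta,e^{-s})$ are uniformly Lipschitz. So moving a point of the $i$-th shell by $Ce^{-t-i\eta}$ changes $h_s$ by $O(e^{-t})$. For $t\ge t_0(T,\eta)$, it follows that $\Phi_s(T)_t$ is tridiagonal with respect to the $P_i$, with entries
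$$P_iT_{t+i\eta}P_{i'}+O(\eta).$$
For these $t$ we also have $P_iT_{t+i\eta}P_{i'}=0$ when $|i-i'|>1$. Since $T_{t+i\eta}-T_{t+(i\pm1)\eta}=O(\eta)$, multiplying banded matrices gives, for large $t$,
$$\|\Phi_s(T)_t\|\le3\|T\|+O(\eta),$$
$$\Phi_s(S)_t\Phi_s(T)_t-\Phi_s(ST)_t=O(\eta),\qquad\Phi_s(T)_t^*-\Phi_s(T^*)_t=O(\eta).$$
All these estimates are uniform in $s$, and $\eta$ is arbitrary. Also $\partial_t\Phi_s(T)=\Phi_s(T')$, which gives uniform continuity in $t$. So $\Phi_s$ extends to a $*$-homomorphism $\mathfrak B\to\dot J^d(H)$. Countable direct sums of the $\Phi_s$ are $*$-homomorphisms into $\dot M(H^\infty)$.

*Step 3: $\Phi_0$ and $\Phi_\infty$ induce the same map to $L^d_*(X)$.* For $u\in[0,1]$ put
$$\alpha_u=\bigoplus_{i\ge0}\Phi_{i+u},\qquad\beta=\bigoplus_{i\ge0}\Phi_\infty.$$
Summing (5.2) shows that $\alpha_u-\beta$ takes values in $\dot J^d(H^\infty)$. Thus $(\alpha_u,\beta)$ is a homotopy of quasi-homomorphisms. But $(\alpha_0,\beta)$ is unitarily equivalent to $(\Phi_0,\Phi_\infty)\oplus(\alpha_1,\beta)$. Hence $(\Phi_0)_*=(\Phi_\infty)_*$.

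*Step 4: projection.* Let $\rho:X\setminus Z\to Y$ be the radial retraction, and put $g(x,v)=(1-v)x+v\rho(x)$ for $v\in[0,1]$. Then
$$|g(x,v)-g(x',v')|\le C|x-x'|/\delta(x)+C|v-v'|.\tag{5.4}$$
By (5.3) with $\eta=1$, the operator $\Phi_\infty(T)_t$ is supported on pairs with $|x-x'|\le Ce^{-t}\delta(x)$. It is therefore controlled on the $Y$-module $\rho_*H$. We obtain a homomorphism
$$\Phi^Y:\mathfrak B\to\dot J^d(\rho_*H).$$

For (a), let $H'$ be a $Y$-module, and suppose a class in $K_j(J^d(H'))$ vanishes in an $X$-module $H\supset H'$. Choose $\mathfrak B$ so that it contains families on $H'$ carrying this class, and so that the class vanishes in $K_j(\mathfrak B)$. Since $h=0$ and $\rho=\mathrm{id}$ on $Y$, the map $\Phi^Y$ fixes families on $H'$. So the class vanishes in $L^d_j(Y)$.

For (b), lift $\zeta$ to some $K_j(\mathfrak B)$, and let $\zeta'$ be the image of the lift under $\Phi^Y$. For a $[0,1]$-module $E$, (5.4) shows that $T\otimes S\mapsto\Phi_\infty(T)\otimes S$ defines a homomorphism
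$$\mathfrak B\otimes_{\max}J^1(E)\to\dot J^{d+1}(g_*(H\otimes E)).$$
The product of the lift with $[e_0]$ maps to $\zeta$, by Step 3. Its product with $[e_1]$ maps to $\iota_*\zeta'$. Now apply (4.1). ∎

## 6. The index is a complete bordism invariant

**Proposition 6.1.** *Suppose a cycle $(H,D)$ of dimension $\le d$ bounds a bordism $Q$ of dimension $\le d'$, where $d'\ge d+1$. Then $\operatorname{ind}D=0$ in $L_j^{d'}(X)$.*

*Proof.* Attach a half-cylinder to obtain a self-adjoint operator $\hat Q$. Let $\phi\in C_c^\infty(0,1]$ be constant near $1$, and extend it by zero to the half-cylinder. It maps $\operatorname{Dom}\hat Q$ boundedly into $\operatorname{Dom}Q$. So $\phi(\hat Q\pm i)^{-1}\in\mathcal S_p$ for $p>d'$, and hence
$$\|\phi(e^{-t}\hat Q\pm i)^{-1}\|_p\le C_pe^t.$$
By Lemma 3.1 and (2.1), the formula $f\otimes\phi\mapsto\phi f(e^{-t}\hat Q)$ defines a homomorphism
$$C_0(\mathbb R)\otimes C_0(0,1]\to\dot J^{d'}.$$
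It is graded if $\hat Q$ is. As $C_0(0,1]$ is contractible, its restriction to $C_0(\mathbb R)\otimes C_0(0,1)$ is null-homotopic. By (2.1), this restriction equals $f\otimes\phi\mapsto\phi f(e^{-t}\Psi(D))$.

The operator $\Psi(D)$ is the exterior product of $D$ and $i\partial_s$. In the spectral picture, with a Clifford generator adjoined for each odd factor, the exterior product of operators represents the K-theory product [HG, Lecture 1]. So the restricted homomorphism sends the Bott generator to $\pm\operatorname{ind}D\times b$. Here $b\in L^1_0(\mathrm{pt})=\mathbb Z$ is the image of the Bott generator under $f\otimes\phi\mapsto\phi f(ie^{-t}\partial_s)$. This last map is the asymptotic morphism that implements Bott periodicity [CH], so $b=\pm1$. Hence $\operatorname{ind}D=0$ in $L^{d'}_j(X)$. ∎

**Proposition 6.2.** *Suppose a cycle $(H,D)$ has dimension $\le d'$ and $\operatorname{ind}D=0$ in $L_j^{d'}(X)$. Then it bounds a bordism $Q$ such that, for $\mu\ge1$ and every $p>d'$ with $p\ne1$,*
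$$\mathcal N_{|Q|}(\mu)\le C\mu\,\mathcal N_D(C\mu)+C_p\,\mu^{\max(p,1)}.\tag{6.1}$$

*Proof.* Write $J=J^{d'}$. If $j=0$, the modules below are graded, and the symmetries and perturbations are odd. A *symmetry* is a self-adjoint unitary.

*Step 1: opening a spectral gap.* We find a module $H'$, a symmetry $S$ on $H'$ commuting with $C(X)$, and a self-adjoint $B\in J(H\oplus H')$ such that
$$(e^{-t}D\oplus S)+B_t\quad\text{has a uniformly bounded inverse.}\tag{6.2}$$

Let $F_t=\chi(e^{-t}D)$. Since $\partial F=0$, there is a constant symmetry $S_1$ commuting with $C(X)$ such that $F\oplus S_1$ is congruent modulo $J$ to a symmetry in $M$. This follows from exactness in K-theory, as follows.

- If $j=1$, the class of the projection $(1+F)/2$ in $K_0(M/J)$ lifts to $K_0(M)$ after enlarging the module. So the projection itself lifts after adding ones and zeros.
- If $j=0$, first add the identity of a module large enough to make the even and odd parts isomorphic. The class of the unitary $F_+\oplus1$ in $K_1(M/J)$ then lifts to $K_1(M)$. So the unitary itself lifts after adding more ones.

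Next, with $G=(1-F^2)^{1/2}\in J$, the operator
$$\begin{pmatrix}e^{-t}D&G_t\\G_t&-F_t\end{pmatrix}$$
on $H\oplus H^{\rm op}$ has a uniformly bounded inverse. Indeed, as a matrix function of $u=e^{-t}D$, it has entries $O(1+|u|)$ and a determinant whose modulus is comparable to $1+|u|$.

Thus $e^{-t}D\oplus(-F\oplus F)\oplus S_1$ has a uniformly invertible perturbation by an element of $J$. The operator $v=-F\oplus F$ anticommutes with the flip $w$ of $H^{\rm op}\oplus H$. The unitary $\exp(\frac\pi4wv)\in M$ conjugates $v$ to $w$ modulo $J$. Conjugating by it gives (6.2) with $S=w\oplus S_1$. By density we may take $B$ smooth.

*Step 2: finitely many added states at each scale.* We arrange that
$$H'=\bigoplus_{l\ge0}E_l,\qquad\dim E_l\le C_pe^{pl}\quad(p>d'),\tag{6.3}$$
where the $E_l$ are $S$-invariant submodules and $B_t$ is supported on $H\oplus\bigoplus_{|l-t|<1}E_l$.

For each integer $l\geq 0$, partition $X$ by cubes of side $e^{-l}$. Let $q_l:X\to X$ collapse each piece to one of its points. Choose a real $\psi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\psi(t-l)^2=1$. Then
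$$V_t=1\oplus(\psi(t-l))_{l\ge0}:H\oplus H'\to H\oplus\bigoplus_l(q_l)_*H'$$
is a controlled isometry. It intertwines $e^{-t}D\oplus S$ with $e^{-t}D\oplus\bigoplus_l S$. So $VBV^*$ still satisfies (6.2).

Fix $\varepsilon>0$. Choose $\varepsilon$-nets $\Lambda_l$ in $[l-1,l+1]\cap[0,\infty)$, of cardinality bounded independently of $l$. For a piece $A$ of the $l$-th partition, let $1_A$ denote the projection of $H\oplus H'$ onto $1_AH'$. Let $P_{l,A}$ be the spectral projection for $(\varepsilon^2,\infty)$ of
$$\sum_{t\in\Lambda_l}\big(1_AB_t^21_A+S1_AB_t^21_AS\big).$$
Put $P_l=\sum_AP_{l,A}$. It commutes with $S$, with the grading, and with the action of $C(X)$ on $(q_l)_*H'$. Taking traces gives
$$\operatorname{rank}P_l\le2\varepsilon^{-2}\sum_{t\in\Lambda_l}\|B_t\|_2^2\le C_{\varepsilon,p}e^{pl}.$$

For $t\in\Lambda_l$ we have $\|(1_A-P_{l,A})B_t\|\le\varepsilon$. As $A$ varies, these operators have orthogonal ranges. Their initial supports have bounded overlap, because $B_t$ has propagation $O(e^{-l})$. Using also that $B$ is Lipschitz in $t$, we get
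$$\|(1_{H'}-P_l)B_t\|\le C\varepsilon\qquad(|t-l|\le1),$$
with $C$ independent of $\varepsilon$ and $l$.

Let $P=1_H\oplus\bigoplus_l P_l$. Then $PVBV^*P$ is within $C\varepsilon$ of $VBV^*$, so it satisfies (6.2) if $\varepsilon$ is small. Restrict to the range of $P$, and rename this family $B$. It is controlled, has bounded derivative, and satisfies (6.3) with $E_l=\operatorname{ran}P_l$.

Finally, multiply $B$ by a cutoff so that it vanishes near $t=0$, and extend it by zero to $t<0$. We keep (6.2) for $t\ge1$.

*Step 3: a cone.* Let $a\ge1$ be a constant to be chosen, and use the radial coordinate $r=ae^{-t}$. Place $H$ over $(0,\infty)$, and place $E_l$ over the short interval $I_l=(0,ae^{2-l})$:
$$\mathcal H=L^2((0,\infty),H^\sharp)\oplus\bigoplus_lL^2(I_l,E_l^\sharp).$$
Let $\delta$ be multiplication by $r$ on the first summand, and by $\operatorname{dist}(r,\partial I_l)$ on the others. Define
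$$\hat Q=-\gamma\partial_r+\mathcal D^\sharp,\qquad\mathcal D(r)=\Big(D\oplus\frac a\delta S\Big)+\frac arB_{\log(a/r)}.$$
We take the closure from sections with finitely many nonzero components, each smooth and compactly supported in its interval, the first with values in $\operatorname{Dom}D^\sharp$.

The term $B$ involves $E_l$ only where $r<ae^{1-l}$, and there $\delta=r$. So $\delta$ commutes with $\mathcal D$. By (3.1), the commutators $e^t[B_t,f]$ are uniformly bounded for each $f\in\mathcal A$. Thus $\mathcal A$ preserves $\operatorname{Dom}\hat Q$ and has bounded commutators with $\hat Q$.

For $t\ge1$, the operator $\mathcal D(r)$ is $a/r$ times the operator (6.2) on the components where $\delta=r$. On the other components it is $aS/\delta$. For $t\le1$, we have $a/r\le e$. Hence
$$c_0a\|\delta^{-1}f\|\le\|\mathcal Df\|+C\|f\|,$$
with $c_0>0$ and $C$ independent of $a$. Integration by parts gives
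$$\|\hat Qf\|^2=\|f'\|^2+\|\mathcal Df\|^2-\langle f,\gamma(\partial_r\mathcal D^\sharp)f\rangle.$$
The last term has modulus at most $Ca\|\delta^{-1}f\|^2$, again with $C$ independent of $a$. It is linear in $a$, while our lower bound for $\|\mathcal Df\|^2$ is quadratic. So we can fix $a$ large enough that
$$\|f'\|^2+\tfrac12\|\mathcal Df\|^2+4\|\delta^{-1}f\|^2\le\|\hat Qf\|^2+C\|f\|^2.\tag{6.4}$$
The right side also controls $\|Df_H\|^2$, where $f_H$ is the first component of $f$.

*Step 4: self-adjointness.* Let $f\in\operatorname{Dom}\hat Q^*$. For $\eta,\varepsilon>0$ put $\phi=\min(1,(\delta-\eta)_+/\varepsilon)$. The section $\phi f$ has finitely many components and is supported in $\{\delta\ge\eta\}$. Near this set, $\hat Q$ is a bounded perturbation of the self-adjoint cylinder $\Psi(D\oplus0)$. Hence $\phi f\in\operatorname{Dom}\hat Q$, and $\hat Q\phi f=\phi\hat Q^*f-\gamma\phi'f$.

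Apply (6.4) to $\phi f$ and let $\eta\to0$. This gives
$$2\Big\|\frac f{\max(\delta,\varepsilon)}\Big\|\le\|\hat Q^*f\|+C\|f\|+\Big\|\frac{1_{\{\delta\le\varepsilon\}}f}{\varepsilon}\Big\|.$$
The last term is at most half the left side. Absorbing it and letting $\varepsilon\to0$ shows that $\delta^{-1}f\in\mathcal H$.

Now take $\eta=\varepsilon\to0$. Then $\|\phi'f\|\le2\|1_{\{\delta\le2\varepsilon\}}\delta^{-1}f\|\to0$, so $\phi f\to f$ in graph norm. Thus $\hat Q$ is self-adjoint.

*Step 5: counting eigenvalues.* Cut the first interval down to $(0,a+1)$. Let $Q$ be the closure of the same expression on compactly supported sections. On the part $[a,a+1]$ of the first summand, with coordinate $s=a+1-r$, it equals $\Psi(D)$.

If $\phi\in C_c^\infty(0,1]$ and $f\in\operatorname{Dom}Q^*$, then $\phi f$ lies in $\operatorname{Dom}\hat Q^*=\operatorname{Dom}\hat Q$ and vanishes near $s=0$. So it lies in $\operatorname{Dom}Q$. The other two collar conditions of §2 are immediate.

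By (6.4) and the min–max principle, we may compare $Q^*Q$ with the direct sum of the Dirichlet operators $-\partial_r^2+D^2$ on $(0,a+1)$ and $-\partial_r^2$ on the $I_l$. An interval of length $L$ has $\lfloor L\mu/\pi\rfloor$ Dirichlet eigenvalues up to $\mu^2$. So $|Q|$ has compact resolvent, and
$$\mathcal N_{|Q|}(\mu)\le C\mu\,\mathcal N_D(C\mu)+C\sum_{e^l\le C\mu}\mu e^{-l}\dim E_l .$$
With (6.3), this is (6.1). ∎

## 7. Proofs of Theorem A and Corollary B

**Lemma 7.1.** *Every class $\alpha\in K_j(X^n)$ is represented by a cycle over $\mathrm{Lip}(X^n)$ with $\mathcal N_D(\mu)=O(\mu^n)$.*

*Proof.* We use induction on $n$. For $n=0$, finite-dimensional modules suffice. If $j\not\equiv n \pmod 2$, then $K_j(X^n,X^{n-1})=0$, and $\alpha$ comes from $X^{n-1}$.

Otherwise this relative group is free on the $n$-simplices. So the image of $\alpha$ in it is $f_*[W,\partial W]$, where $W$ is a finite disjoint union of oriented $n$-discs and $f:(W,\partial W)\to(X^n,X^{n-1})$ is Lipschitz. Choose a product metric on a collar, and take $f$ constant in the normal direction there. The Dirac operator of $W$ is then a bordism [DGM1, Proposition 2.11].

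Its boundary $y$ is an $(n-1)$-dimensional Dirac cycle over $X^{n-1}$. The K-homology boundary of a Dirac class is the Dirac class of the boundary [HR, Chapter 11]. So $[y]=0$ in $K_{j-1}(X^{n-1})$, by exactness. By Proposition 4.1, $\operatorname{ind}y=0$ in $L^{n-1}_{j-1}(X^{n-1})$.

Apply Proposition 6.2 with $n-1<p<n$. It gives a bordism over $X^{n-1}$ with boundary $-y$ and counting function $O(\mu^n)$. Glue it to $W$. The resulting cycle $z$ has counting function $O(\mu^n)$, by min–max and a partition of unity on the collar.

The ideal $C_0(X^n\setminus X^{n-1})$ acts only on the interior of $W$, where the operator of $z$ is the Dirac operator. By (2.1), these two operators define the same asymptotic morphism on this ideal, and hence the same relative K-homology class [CH]. So $\alpha-[z]$ comes from $X^{n-1}$, and the inductive hypothesis applies. ∎

*Proof of Theorem A.* By Propositions 6.1 and 6.2, two cycles of dimension $\le d$ are bordant in dimension $\le d'$ exactly when their indices agree in $L_j^{d'}(X)$. So bordism is an equivalence relation, and the index embeds $\Omega_j^{d,d'}(\mathcal A)$ in $L^{d'}_j(X)$. Consider
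$$K_j(X^n)\cong L_j^d(X^n)\longrightarrow K_j(X^m)\cong L_j^{d'}(X^m)\longrightarrow L_j^{d'}(X).$$
The isomorphisms come from Proposition 4.1. The last arrow is injective, by repeated use of Proposition 5.1(a) with $d'$ in place of $d$.

By repeated use of Proposition 5.1(b), every index lies in the image of the composite. By Lemma 7.1, every element of that image is the index of a cycle with $\mathcal N_D(\mu)=O(\mu^n)$. This proves the isomorphism. The assertion about the bounded transform follows from the naturality of $c$. ∎

*Proof of Corollary B.* The cofibre of $ku\to KU$ has homotopy only in degrees $\le-2$. Hence $ku_n(Y)\cong K_n(Y)$ whenever $\dim Y\le n+1$. Since $ku$ is connective, $ku_n(X^n)\to ku_n(X^{n+1})$ is onto and $ku_n(X^{n+1})\cong ku_n(X)$. Therefore
$$\operatorname{im}\big(K_n(X^n)\to K_n(X^{n+1})\big)=K_n(X^{n+1})\cong ku_n(X).$$
Under this identification, Bott multiplication is induced by the inclusion $X^{n+1}\subset X^{n+3}$.

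A Lipschitz map $M\to X$ is Lipschitz-homotopic to a map into $X^n$, by simplicial approximation. By (4.1), this does not change the index in $L^{n+1}_n(X)$. The Dirac class is the fundamental class in $K_n(M)=ku_n(M)$, which proves the remaining assertion. ∎

**Example: a torus that bounds only from dimension five.** Let $X=\mathbb{RP}^4\times\mathbb{RP}^2$, and take the product Dirac operator on $\mathbb{RP}^1\times\mathbb{RP}^1\subset X$.

The circle class in $K_1(\mathbb{RP}^4)=\mathbb Z/4$ comes from $K_1(\mathbb{RP}^2)=\mathbb Z/2$, so it is divisible by $2$. The circle class in the second factor is killed by $2$. Hence the torus class vanishes in $K_0(X)$. It already vanishes in $K_0(X^5)$, because $K_1(X,X^5)=0$.

It is nonzero in $K_0(X^3)=ku_2(X)$, because the torus is nonzero in $H_2(X;\mathbb Z/2)$. Moreover $K_0(X^3)\to K_0(X^4)$ is injective. So this two-dimensional spectral triple bounds a bordism of dimension $5$, and none of smaller dimension.

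**Remark: manifolds do not suffice.** Let $X$ be a finite complex Spanier–Whitehead $n$-dual to a large finite skeleton of $ku$. The inclusion of the skeleton defines a class in $ku_n(X)$. Its image in $H_n(X;\mathbb Z)$ is not represented by an oriented manifold, because the mod $3$ Milnor operation $Q_2$ is nonzero on the bottom class of $ku$ and zero on that of $MSO$. The corresponding $n$-dimensional spectral triple is therefore not bordant, in dimension $n+1$, to any Baum–Douglas cycle of dimension $\le n$.

## 8. Proof of Theorem C

By Proposition 5.1(b),
$$c\big(L_j^d(X)\big)\subset\operatorname{im}\big(K_j(X^{\lfloor d\rfloor})\to K_j(X)\big).\tag{8.1}$$
Together with Lemma 7.1, this proves part 1.

The bounded transform of a $p$-summable spectral triple is $p$-summable [SWW]. In the odd case, its Toeplitz operators are then multiplicative modulo $\mathcal S_{p/2}$. So Lemma 7.1 gives the existence assertions in parts 2 and 3. A nonzero odd class has odd $\nu$, so the last sentence of part 3 follows from the first. It remains to prove the two lower bounds.

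**Fredholm modules.** If $F$ is $p$-summable, put $F_t=\mathrm{Av}_{e^t}F$. This family is controlled, and $\|F_t-F\|_p\le Ce^t$ by (3.2). By Lemma 3.1, the family $F_t^2-1$ lies in $J^p$. Its boundary class in $L_j^p(X)$ maps to $[F]$ under $c$. Now (8.1) gives $\nu\le p$.

**Extensions.** Let $\tau$ be a unital homomorphism from $C(X)$ to the Calkin algebra of $H$, representing $\alpha$. Suppose the $\tau(x_i)$ have self-adjoint lifts $T_i$ commuting modulo $\mathcal S_q$. Put $d=2q$. By (8.1), it suffices to lift $\alpha$ to $L^d_1(X)$.

Let $\mathfrak N$ be the closed ideal of families $R$ such that $n(\varepsilon,R_t)=O(e^{pt})$ as $t\to\infty$, for all $\varepsilon>0$ and $p>d$. The proof of Lemma 3.1(b), with a cutoff in $t$, gives $(M+\mathfrak N)/\mathfrak N=\dot M/\dot J^d$.

For $\phi\in C_c^\infty(\mathbb R^N)$ define $W_t^\phi:H\to L^2(\mathbb R^N,H)$ by
$$(W_t^\phi v)(\xi)=e^{-Nt/2}\phi(e^{-t}\xi)\,e^{i\xi\cdot T}v .$$
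Its norm is $\|\phi\|_{L^2}$. Fix $\phi$ of norm one, so that $W=W^\phi$ is a family of isometries. Put $y=-i\partial_\xi$.

Duhamel's formula bounds the $\mathcal S_q$-norm of $e^{i(\xi+\theta)\cdot T}-e^{i\xi\cdot T}e^{i\theta\cdot T}$ by $C|\xi||\theta|$. Its operator norm is at most $2$, so its $\mathcal S_d$-norm is at most $C(|\xi|+|\theta|)$. A column operator $E=(E(\xi))$ satisfies $\|E\|_d^2\le\int\|E(\xi)\|_d^2\,d\xi$, because $d\ge2$. Hence
$$\big\|e^{i\theta\cdot y}W_t-W_t^{\phi(\cdot+e^{-t}\theta)}e^{i\theta\cdot T}\big\|_d\le C(e^t+|\theta|).\tag{8.2}$$

This has two consequences.

- For Schwartz $f$, Fourier inversion gives $f(y)W\equiv Wf(T)$ modulo $\mathfrak N$. Here $f(T)=\int\hat f(\theta)e^{i\theta\cdot T}d\theta$ is a lift of $\tau(f|_X)$.
- Form $\mathrm{Av}$ using $y$. Then $\mathrm{Av}_{\eta e^t}(W_tW_t^*)-W_tW_t^*$ is the sum of an operator of norm $\le C\eta$ and one of $\mathcal S_d$-norm $O(e^t)$. So it lies within $O(\eta)$ of $\mathfrak N$.

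Let $O$ be a compact neighbourhood of $X$ with a Lipschitz retraction onto $X$. The retraction makes the range of $1_O(y)$ an $X$-module. By the first consequence, $V=1_O(y)W$ is congruent to $W$ and intertwines $\tau$ with this module structure, modulo $\mathfrak N$. By the second, $VV^*\in M+\mathfrak N$. So $VV^*$ defines a projection in $\dot M/\dot J^d$. Let $\zeta\in L_1^d(X)$ be its boundary class.

To identify $c(\zeta)$, let $M'$ be the algebra of families that asymptotically commute with $C(X)$. Let $\mathfrak E\supset\mathfrak N$ be the ideal of families whose essential norm tends to zero. Apply $\mathrm{Av}_{\lambda(t)}$ with $\lambda(t)\to\infty$ sufficiently slowly, and note that (3.2) also holds for the essential norm. This shows that every family commuting with $C(X)$ modulo $\mathfrak E$ lies in $M'+\mathfrak E$. As in Lemma 3.1, it also shows that
$$(M'+\mathfrak E)/\mathfrak E=\dot M'/\dot C_L^*.$$

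By nuclearity and Stinespring's theorem, $\tau$ is the Toeplitz extension of a Fredholm module $(H_1,2P-1)$ with $PH_1=H$. The family $VP$ intertwines the $C(X)$-actions modulo $\mathfrak E$. It is therefore a partial isometry from $P$ to $VV^*$ in $\dot M'/\dot C^*_L$. The boundary class of $P$ corresponds to $\alpha$ under the Yu–Qiao–Roe isomorphism. Thus $c(\zeta)=\alpha$, and $\nu\le2q$. ∎
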